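\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\op}{\operatorname{Op}_{\mathfrak V}}
\newcommand{\opaw}{\operatorname{Op}_{\mathfrak V}^{\mathrm{aw}}}
\newcommand{\maclA}{\mathcal A}
\newcommand{\maclB}{\mathcal B}
\newcommand{\maclC}{\mathcal C}
\newcommand{\maclL}{\mathcal L}
\newcommand{\maclT}{\mathcal T}
\newcommand{\maclW}{\mathcal W}
\DeclareMathOperator*{\ilim}{ind\,lim}
\DeclareMathOperator*{\plim}{proj\,lim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

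\title[Wick and anti-Wick operators by rank one majorants]
{Wick and anti-Wick operators on spaces of power series expansions:
a proof by rank one majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Toft on Bargmann images of
Pilipovi\'c spaces of low order and their duals. The theorem identifies
the continuous operators on such a space with the kernel operators, and
with the Wick operators, of a class $\maclB$. It also says that the Wick
and anti-Wick operators of a smaller class $\maclC$ are the same.
We observe that $\maclC$ consists of the matrices which have a majorant
of rank one, and $\maclB$ of those which are summable against matrices
of rank one. This reduces all cases of the theorem to one estimate for
a matrix of rank one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The Bargmann transform \cite{Ba} turns functions on $\rr d$ into entire
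functions on $\cc d$, where linear operators are commonly written in one
of three ways. Let $(z,w)=\sum _jz_j\overline w_j$ and
$d\mu (w)=\pi ^{-d}e^{-|w|^2}\, d\lambda (w)$, with $d\lambda$ the
Lebesgue measure. The kernel, Wick and anti-Wick operators are
\begin{align}
T_KF(z) &= \int _{\cc d}K(z,w)F(w)\, d\mu (w),
\label{Eq:Kernel}
\\
\op (a)F(z) &= \int _{\cc d}a(z,w)F(w)e^{(z,w)}\, d\mu (w),
\label{Eq:Wick}
\\
\opaw (a)F(z) &= \int _{\cc d}a(w,w)F(w)e^{(z,w)}\, d\mu (w).
\label{Eq:AntiWick}
\end{align}
Here $K$ and $a$ are power series in $(z,\overline w)$. They may be
formal, in which case the formulae are interpreted as in Section
\ref{sec1}.

For polynomial symbols, the passage between \eqref{Eq:Wick} and
\eqref{Eq:AntiWick} goes back to Berezin \cite{Be}. Expansions with
remainders for more general symbols are found in \cite{TTW}. Teofanov and
Toft \cite{TT} studied Wick operators on the Bargmann images $\maclA _s$
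and $\maclA _{0,s}$ of the Pilipovi\'c spaces (see \cite{To17}), and showed
for small $s$ that each continuous map from such a space to its dual is
a Wick operator. Aoki, Ishimura, Okada, Struppa and Uchida \cite{AIOSU}
described the endomorphisms of spaces of entire functions of given order
as differential operators of infinite order. This covers the Wick operators
on $\maclA _s$ and $\maclA _{0,s}$ for the special indices $s=\flat _\sigma$.

The general result is due to Toft \cite{To}. Let $E$ be one of the spaces
\begin{equation}\label{Eq:Spaces}
\maclA _s,\ \maclA _s'\quad (0\le s<\tfrac 12),
\qquad
\maclA _{0,s},\ \maclA _{0,s}'\quad (0<s\le \tfrac 12),
\end{equation}
and let $\maclL (E)$ be the space of continuous linear operators on $E$.
Toft defined classes $\maclC _E\subseteq \maclB _E$ by estimates on the
coefficients, and proved that
\begin{equation}\label{Eq:Main}
\opaw (\maclC _E)=\op (\maclC _E)\subseteq \op (\maclB _E)
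=\{ \, T_K\, ;\, K\in \maclB _E\, \} =\maclL (E),
\end{equation}
with unique kernels and symbols (see Theorem \ref{Thm:Main}). His proof,
the only one of the full statement known to us, combines a kernel theorem
with the invariance of the four classes $\maclB _E$ under
$\maclT _t=e^{t(z,w)}$, and of the four classes $\maclC _E$ under the
transpose $\maclT _t^*$. The two operators are estimated separately, with
choices of weight parameters which depend on the class. Three of the eight
cases are written out in \cite{To}.

\medskip

We keep the operators $\maclT _t$ and $\maclT _t^*$, but describe the
classes in a way which involves no weight parameters. Identify power
series with their coefficients, and let $E^\star$ be the space dual to $E$
in \eqref{Eq:Spaces}. Then
\begin{alignat*}{2}
c\in \maclC _E\ &\Leftrightarrow \
|c(\alpha ,\beta )|\le |x(\alpha )y(\beta )|
&\quad &\text{for some } x\in E,\ y\in E^\star ,
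\\
c\in \maclB _E\ &\Leftrightarrow \
\sum _{\alpha ,\beta}|y(\alpha )c(\alpha ,\beta )x(\beta )|<\infty
&\quad &\text{for all } x\in E,\ y\in E^\star .
\end{alignat*}
The second line makes the kernel theorem almost immediate. By the first
line, $\maclT _t^*$ preserves $\maclC _E$ as soon as it takes a matrix of
rank one to a matrix with a majorant of rank one. We check this in Lemma
\ref{Lemma:Key}. The operator $\maclT _t$ then needs no estimate at all.
Its invariance property, and the continuity of both operators, follow by
changing the order of summation in a series of non-negative terms. In this
way all eight cases are proved at once. We use no result from \cite{To} or
\cite{TT}, and the only theorem we need from functional analysis is that
of Banach and Steinhaus.

Duality by absolutely convergent series, and its use for matrix maps, are
classical ideas of K\"othe and Toeplitz \cite{KT}; see \cite[\S 30]{Ko},
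and \cite{De} for nuclear K\"othe spaces. The two orders of quantifiers
which define $\maclB _E$ and $\maclC _E$ are familiar from the study of
continuous and bounded maps between K\"othe spaces \cite{Vo}. The pairing
between $\maclB _E$ and $\maclC _{E^\star}$ is recorded in \cite{To}, but is
not used there to prove \eqref{Eq:Main}. Lemma \ref{Lemma:Key} is a
factorized form of the estimate in \cite{To} for $\maclT _t^*$ on
$\maclC _s$. What we add is the reduction of the whole theorem to this
one estimate.

\medskip

Section \ref{sec1} contains the definitions. In Section \ref{sec2} we
establish the two descriptions above and the kernel theorem. Section
\ref{sec3} contains the estimate and the proof of \eqref{Eq:Main}.

\section{Preliminaries}\label{sec1}

In this section we introduce the spaces, in a notation which covers the
Roumieu and Beurling cases together, and then the operators. We write
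$f\lesssim g$ when $f\le Cg$ with $C$ independent of the multi-indices,
and use the conventions $1/0=\infty$, $1/\infty =0$ and $0\cdot \infty =0$.

\subsection{Weights}
The index $s$ is a non-negative real number or one of the symbols
$\flat _\sigma$, $\sigma >0$. These symbols count as positive and less
than $\frac 12$. For $r>0$ and $\alpha \in \nn d$ put
$$
\vartheta _{r,s}(\alpha )=e^{r|\alpha |^{1/(2s)}}\quad (s\in \mathbf R_+),
\qquad
\vartheta _{r,\flat _\sigma}(\alpha )=r^{|\alpha |}\alpha !^{1/(2\sigma )},
$$
and let $1/\vartheta _{r,0}$ be the characteristic function of
$\{ |\alpha |\le r\}$. We fix one of the families
\begin{alignat*}{3}
\maclW &=\{ 1/\vartheta _{r,s}\} _{r>0}, &\qquad
&0\le s<\tfrac 12 &\qquad &\text{(Roumieu case)},
\\
\maclW &=\{ \vartheta _{r,s}\} _{r>0}, &\qquad
&0<s\le \tfrac 12 &\qquad &\text{(Beurling case)}.
\end{alignat*}
It is totally ordered and has a countable cofinal subset.

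\begin{lemma}\label{Lemma:Weights}
If $v\in \maclW$ and $R\ge 1$, then some $u\in \maclW$ satisfies
\begin{equation}\label{Eq:Weights}
R^{|\alpha |}v(\alpha )\lesssim u(\alpha ),\quad
v(\alpha +\gamma )\le u(\alpha )u(\gamma ),\quad
v(\alpha )v(\gamma )\le u(\alpha +\gamma ).
\end{equation}
\end{lemma}

\begin{proof}
For $s=0$, double $r$. Let $s>0$. Since $\maclW$ is totally ordered, the
inequalities can be treated one by one. For the first, multiply or divide
$r$ by $R$ if $s=\flat _\sigma$, add $\log R$ to $r$ if $s=\frac 12$, and
double or halve $r$ otherwise. The other two follow from
$$
\vartheta _{r,s}(\alpha )\vartheta _{r,s}(\gamma )
\le \vartheta _{r,s}(\alpha +\gamma )
\le \vartheta _{kr,s}(\alpha )\vartheta _{kr,s}(\gamma ).
$$
For real $s$ this holds with $k=2^\theta$, where $\theta =\frac 1{2s}\ge 1$,
because $a^\theta +b^\theta \le (a+b)^\theta \le 2^\theta (a^\theta +b^\theta )$
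for $a,b\ge 0$. For $s=\flat _\sigma$ it holds with $k=2^{1/(2\sigma )}$,
because $1\le \binom{\alpha +\gamma}{\gamma}\le 2^{|\alpha +\gamma |}$.
\end{proof}

\subsection{Spaces of power series expansions}
Let $e_\alpha (z)=z^\alpha /\sqrt{\alpha !}$. We identify the formal series
$$
\sum _\alpha x(\alpha )e_\alpha (z)
\quad \text{and}\quad
\sum _{\alpha ,\beta}c(\alpha ,\beta )e_\alpha (z)e_\beta (\overline w)
$$
with the sequence $x$ and the matrix $c$. Absolute values, products and
inequalities of sequences and matrices are taken entry by entry, and
$(x\otimes y)(\alpha ,\beta )=x(\alpha )y(\beta )$. For two sequences or two
matrices we put
$$
\nm xy=\sum _i|x(i)y(i)|\in [0,\infty ],
$$
and $\ell ^1_{[\omega ]}$ is the space of all $x$ with $\nm x\omega <\infty$.

\begin{defn}\label{Def:Spaces}
With $u$ and $v$ running through $\maclW$, and
$\omega _{u,v}=(1/u)\otimes v$, let
\begin{alignat*}{2}
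V &=\ilim _v\ell ^1_{[1/v]}, &\qquad
U &=\plim _v\ell ^1_{[v]},
\\
\maclB _V &=\plim _v\, \ilim _u\ell ^1_{[\omega _{u,v}]}, &\qquad
\maclC _V &=\ilim _u\, \plim _v\ell ^1_{[\omega _{u,v}]}.
\end{alignat*}
The spaces $\maclB _U$ and $\maclC _U$ are the images of $\maclB _V$ and
$\maclC _V$ under transposition of matrices. We put $V^\star =U$ and
$U^\star =V$, and $E$ always denotes $V$ or $U$.
\end{defn}

These are the spaces of \cite{To}, where the classes of matrices are
written with an arc on top. The correspondence is
$$
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\text{Roumieu}} & \multicolumn{2}{c}{\text{Beurling}}
\\ \hline
E & V=\maclA _s & U=\maclA _s' & U=\maclA _{0,s} & V=\maclA _{0,s}'
\\
\maclB _E & \maclB _s & \maclB _s^\star & \maclB _{0,s} & \maclB _{0,s}^\star
\\
\maclC _E & \maclC _s & \maclC _s^\star & \maclC _{0,s} & \maclC _{0,s}^\star
\end{array}
$$
(In \cite{To} the Beurling spaces with $s=0$ are $\{ 0\}$ by convention, so
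there is nothing to prove for them.) Note that $U$ is a Fr\'echet space
and that $\maclC _E\subseteq \maclB _E$.

By the first inequality in \eqref{Eq:Weights}, $E$ is invariant under
multiplication by $R^{|\alpha |}$. Since $\sum _\alpha 2^{-p|\alpha |}<\infty$
for $p>0$, the same inequality shows that the spaces and their topologies
do not change if $\ell ^1$ is replaced by $\ell ^p$, $0<p\le \infty$. In
particular,
\begin{equation}\label{Eq:Sup}
\begin{alignedat}{2}
x\in V\ &\Leftrightarrow \ |x|\lesssim v
&\quad &\text{for some } v,
\\
y\in U\ &\Leftrightarrow \ |y|v\lesssim 1
&\quad &\text{for every } v,
\\
c\in \maclB _V\ &\Leftrightarrow \ |c(\alpha ,\beta )|v(\beta )\lesssim u(\alpha )
&\quad &\text{for every $v$ and some $u=u_v$},
\\
c\in \maclC _V\ &\Leftrightarrow \ |c(\alpha ,\beta )|v(\beta )\lesssim u(\alpha )
&\quad &\text{for one $u$ and every $v$}.
\end{alignedat}
\end{equation}

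\subsection{Kernel, Wick and anti-Wick operators}
The $e_\alpha$ are orthonormal in $L^2(d\mu )$. So if $K$ has the matrix $c$,
then \eqref{Eq:Kernel} reads
\begin{equation}\label{Eq:Matrix}
(T_cx)(\alpha )=\sum _\beta c(\alpha ,\beta )x(\beta ).
\end{equation}
This defines $T_K=T_c$ on polynomials $x$ for every formal series $K$. For
$t\in \mathbf C$, let
$$
\maclT _ta=e^{t(z,w)}a
\quad \text{and}\quad
\maclT _t^*a=\sum _\gamma \frac {t^{|\gamma |}}{\gamma !}
\partial _z^\gamma \overline \partial _w^\gamma a
=\exp \Big ( t\sum _j\partial _{z_j}\overline \partial _{w_j}\Big ) a.
$$
The first operator acts on all formal series, the second at first only on
polynomials. Their inverses are $\maclT _{-t}$ and $\maclT _{-t}^*$. In
accordance with \eqref{Eq:Wick}, the Wick operator of a formal series $a$ is
\begin{equation}\label{Eq:WickKernel}
\op (a)=T_{\maclT _1a}.
\end{equation}

For polynomials $F$ we have $F(z)=\int F(w)e^{(z,w)}\, d\mu (w)$, again by
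orthonormality. Differentiating this formula, we find for
$a=z^\alpha \overline w^\beta$ that $\op (a)F=z^\alpha \partial ^\beta F$ and
$\opaw (a)F=\partial ^\beta (z^\alpha F)$. Leibniz' rule now gives Berezin's
formula
\begin{equation}\label{Eq:Berezin}
\opaw (a)=\op (\maclT _1^*a)
\end{equation}
for monomials $a$, and hence for polynomials. As in \cite{To}, the anti-Wick
operator of $a\in \maclC _E$ is defined by \eqref{Eq:Berezin}, once it is known
that $\maclT _1^*$ has a unique continuous extension to $\maclC _E$.

Finally, put
$$
m_t(\alpha ,\beta ,\gamma )=t^{|\gamma |}
\binom{\alpha +\gamma}{\gamma}^{1/2}\binom{\beta +\gamma}{\gamma}^{1/2}.
$$
Since $e_\gamma e_\alpha =\binom{\alpha +\gamma}{\gamma}^{1/2}e_{\alpha +\gamma}$
and $\gamma !^{-1/2}\partial ^\gamma e_{\alpha +\gamma}
=\binom{\alpha +\gamma}{\gamma}^{1/2}e_\alpha$, we have
\begin{align}
(\maclT _tb)(\alpha ,\beta ) &=\sum _{\gamma \le \alpha ,\beta}
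m_t(\alpha -\gamma ,\beta -\gamma ,\gamma )\, b(\alpha -\gamma ,\beta -\gamma ),
\label{Eq:T}
\\
(\maclT _t^*c)(\alpha ,\beta ) &=\sum _{\gamma}
m_t(\alpha ,\beta ,\gamma )\, c(\alpha +\gamma ,\beta +\gamma ).
\label{Eq:TStar}
\end{align}
We use \eqref{Eq:TStar} to define $\maclT _t^*c$ whenever the series
converge absolutely or have non-negative terms.

\section{Rank one majorants and operator kernels}\label{sec2}

In this section we remove the weights from the descriptions of the spaces
and of their topologies, and obtain the kernel theorem along the way. We
begin with two facts in the spirit of \cite[\S 30]{Ko}.

\begin{lemma}\label{Lemma:Duality}
Let $(X,Y)$ be $(E,E^\star )$, $(\maclB _E,\maclC _{E^\star})$ or
$(\maclC _E,\maclB _{E^\star})$.
\begin{enumerate}
\item The polynomials are dense in $X$, and the seminorms $\nm \cdo y$,
$y\in Y$, define the topology of $X$.

\item A sequence $x$ belongs to $E$ if and only if $\nm xy<\infty$ for every
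$y\in E^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The truncations of $x\in X$ converge to $x$ in each $\ell ^1$ space
of Definition \ref{Def:Spaces} which contains $x$, and hence in $X$. This gives
the density. It also shows that a continuous seminorm $q$ satisfies
$q\le \nm \cdo y$, where $y(i)$ is the value of $q$ at the $i$th unit vector.
We must check that this $y$ belongs to $Y$, and that every $y\in Y$ gives a
continuous seminorm.

Let $s>0$. On $\ell ^1_{[\omega ]}$, continuity of $q$ implies
$y\lesssim \omega$, and $|y|\lesssim \omega$ implies continuity of $\nm \cdo y$.
A seminorm is continuous on an inductive limit when it is continuous on
\emph{every} step, and on a projective limit when it is dominated by a
continuous seminorm on \emph{some} step. So the condition on $y$ is
\begin{alignat*}{2}
X&=V: &\quad &|y|\lesssim 1/v\ \text{ for every } v,
\\
X&=U: &\quad &|y|\lesssim v\ \text{ for some } v,
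\\
X&=\maclB _V: &\quad &|y|\lesssim \omega _{u,v}\ \text{ for one $v$ and every $u$},
\\
X&=\maclC _V: &\quad &|y|\lesssim \omega _{u,v}\ \text{ for every $u$ and some $v=v_u$}.
\end{alignat*}
By \eqref{Eq:Sup} these conditions define $U$, $V$, $\maclC _U$ and
$\maclB _U$. For $s=0$ the four spaces $X$ are $\bigoplus _\alpha \mathbf C$,
$\prod _\alpha \mathbf C$, $\prod _\beta \bigoplus _\alpha \mathbf C$ and
$\bigoplus _\alpha \prod _\beta \mathbf C$. The same rule then interchanges sums
and products, which again gives $Y$. The cases $X=\maclB _U$ and
$X=\maclC _U$ follow by transposition.

(2) Necessity is contained in (1), and sufficiency for $E=U$ is the definition
of $U$. If $\nm xy<\infty$ for all $y\in U$, then $y\mapsto \nm xy$ is a lower
semicontinuous seminorm on the Fr\'echet space $U$. By the
Banach--Steinhaus theorem it is bounded by $C\nm yv$ for some $C$ and $v$.
Taking $y=e_\alpha$ gives $|x|\le Cv$, so $x\in V$.
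\end{proof}

\begin{prop}\label{Prop:RankOne}
Let $c$ be a matrix.
\begin{enumerate}
\item $c\in \maclC _E$ if and only if $|c|\le x\otimes y$ for some
non-negative $x\in E$ and $y\in E^\star$.

\item $c\in \maclB _E$ if and only if $\nm c{y\otimes x}<\infty$ for all
$x\in E$ and $y\in E^\star$.

\item $c\in \maclB _E$ if and only if $T_c$ extends to an operator in
$\maclL (E)$. The map $c\mapsto T_c$ is a bijection from $\maclB _E$ to
$\maclL (E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By transposition we may assume $E=V$ in (1) and (2).

(1) By \eqref{Eq:Sup}, $c\in \maclC _V$ means that for some $u$ the sequence
$y(\beta )=\sup _\alpha |c(\alpha ,\beta )|/u(\alpha )$ belongs to $U$. This is
the same as $|c|\le u\otimes y$ for some $u\in \maclW$ and $y\in U$, and every
element of $V$ is dominated by a multiple of some $u$.

(2) It suffices to test with $x=v\in \maclW$. By Lemma
\ref{Lemma:Duality}\,(2), the condition then says that
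$\alpha \mapsto \sum _\beta |c(\alpha ,\beta )|v(\beta )$ belongs to $V$ for
every $v$. That is, for every $v$ there is a $u$ with
$c\in \ell ^1_{[\omega _{u,v}]}$, which is the definition of $\maclB _V$.

(3) For $y\in E^\star$ put
$y_c(\beta )=\sum _\alpha |y(\alpha )c(\alpha ,\beta )|=\nm {T_ce_\beta}y$, so that
$\nm c{y\otimes x}=\nm x{y_c}$. By (2) and Lemma \ref{Lemma:Duality}\,(2),
$c\in \maclB _E$ if and only if $y_c\in E^\star$ for every $y\in E^\star$.

If this holds, then \eqref{Eq:Matrix} converges absolutely for $x\in E$ and
$\nm {T_cx}y\le \nm x{y_c}$. Hence $T_c\in \maclL (E)$ by Lemma
\ref{Lemma:Duality}. Conversely, let $T\in \maclL (E)$ and let $c$ be the matrix
with columns $Te_\beta$. For $y\in E^\star$ there is a $y'\in E^\star$ with
$\nm {Tx}y\le \nm x{y'}$ on $E$. Taking $x=e_\beta$ gives $y_c\le |y'|$, so
$c\in \maclB _E$. Finally, $T$ and $c$ determine each other, because the
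polynomials are dense.
\end{proof}

\begin{rem}\label{Rem:Topology}
No topology on $\maclL (E)$ is specified in \cite{To}. The bijection in (3) is
a homeomorphism for the topology of bounded convergence, which has the
seminorms $q_{M,y}(T)=\sup _{x\in M}\nm {Tx}y$ with $M\subseteq E$ bounded and
$y\in E^\star$. Indeed, the topology of $\maclB _E$ is defined by the seminorms
$\nm \cdo {y\otimes x}$, by (1) and Lemma \ref{Lemma:Duality}. Given $M$, let
$x_M=\sup _{x\in M}|x|$. Then $2^{|\alpha |}x_M(\alpha )y(\alpha )$ is bounded
for each $y\in E^\star$, so $x_M\in E$, and
$q_{M,y}(T_c)\le \nm c{y\otimes x_M}$. Given $x\in E$, the set
$M=\{ 2^{|\beta |}x(\beta )e_\beta \} _\beta$ is bounded, and
$\nm c{y\otimes x}\le 2^dq_{M,y}(T_c)$.
\end{rem}

\section{Transitions between kernel, Wick and anti-Wick operators}\label{sec3}

In this section we prove Toft's theorem, of which \eqref{Eq:Main} is a
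summary.

\begin{thm}\label{Thm:Main}
Let $E$ be any of the spaces in \eqref{Eq:Spaces}, the indices
$s=\flat _\sigma$ included, and let $t\in \mathbf C$.
\begin{enumerate}
\item $\maclT _t$ is a homeomorphism on $\maclB _E$. The map $\maclT _t^*$ has a
unique continuous extension from the polynomials to $\maclC _E$, and this is a
homeomorphism on $\maclC _E$. The inverses are $\maclT _{-t}$ and
$\maclT _{-t}^*$.

\item $K\mapsto T_K$ and $a\mapsto \op (a)$ are isomorphisms from $\maclB _E$
onto $\maclL (E)$.

\item $a\mapsto \opaw (a)$ is an isomorphism from $\maclC _E$ onto
$\op (\maclC _E)\subseteq \maclL (E)$.
\end{enumerate}
\end{thm}

The proof rests on the following estimate.

\begin{lemma}\label{Lemma:Key}
Let $\tau \ge 0$, and let $x\in E$ and $y\in E^\star$ be non-negative. Then
$\maclT _\tau ^*(x\otimes y)\le x'\otimes y'$ for some non-negative $x'\in E$ and
$y'\in E^\star$.
\end{lemma}

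\begin{proof}
Since $m_\tau$ is symmetric in $\alpha$ and $\beta$, we may assume $x\in V$ and
$y\in U$. With $R=2+2\tau$ we have
$m_\tau (\alpha ,\beta ,\gamma )\le R^{|\alpha +\gamma |}R^{|\beta +\gamma |}$. The
sequence $y_R(\beta )=R^{|\beta |}y(\beta )$ belongs to $U$, and
\eqref{Eq:Weights} gives a $v\in \maclW$ such that
$R^{|\alpha +\gamma |}x(\alpha +\gamma )\lesssim v(\alpha )v(\gamma )$. Hence
$$
\maclT _\tau ^*(x\otimes y)\lesssim v\otimes y',
\qquad
y'(\beta )=\sum _\gamma v(\gamma )y_R(\beta +\gamma ).
$$
If $u\in \maclW$, then \eqref{Eq:Weights}, applied to the larger of $u$ and $v$,
gives a $u'\in \maclW$ with $u(\beta )v(\gamma )\le u'(\beta +\gamma )$. Thus
$u(\beta )y'(\beta )\le \nm {y_R}{u'}$ for all $\beta$, and $y'\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $\tau =|t|$. By Lemma \ref{Lemma:Key} and Proposition
\ref{Prop:RankOne}\,(1), the series \eqref{Eq:TStar} converge absolutely on
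$\maclC _V$ and $\maclC _U$, and $\maclT _t^*$ and $\maclT _\tau ^*$ map each of
these spaces into itself.

Let $b\in \maclB _E$ and $c\in \maclC _{E^\star}$. Summing the non-negative terms
$$
m_\tau (\alpha ,\beta ,\gamma )\, |b(\alpha ,\beta )|\,
|c(\alpha +\gamma ,\beta +\gamma )|
$$
in the two orders suggested by \eqref{Eq:T} and \eqref{Eq:TStar}, we get
\begin{equation}\label{Eq:Transpose}
\nm {\maclT _tb}c\le \nm b{\maclT _\tau ^*|c|}
\quad \text{and}\quad
\nm {\maclT _t^*c}b\le \nm c{\maclT _\tau |b|}.
\end{equation}
Here $\maclT _\tau ^*|c|\in \maclC _{E^\star}$. So by Lemma
\ref{Lemma:Duality}\,(1) and Proposition \ref{Prop:RankOne}\,(2), the first
inequality shows that $\maclT _t$ maps $\maclB _E$ continuously into itself. In
particular $\maclT _\tau |b|\in \maclB _E$, and then the second inequality shows
that $\maclT _t^*$ is continuous on $\maclC _{E^\star}$. This applies to both
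$E=V$ and $E=U$. The identities $\maclT _{-t}\maclT _t=I$ and
$\maclT _{-t}^*\maclT _t^*=I$ hold on polynomials for all $t$. By density they
hold on $\maclB _E$ and $\maclC _E$, respectively, and the extension of
$\maclT _t^*$ is unique. This proves (1).

Assertion (2) follows from Proposition \ref{Prop:RankOne}\,(3) and
\eqref{Eq:WickKernel}, since $\maclT _1$ is a bijection on $\maclB _E$.
Assertion (3) follows from (2) and \eqref{Eq:Berezin}, since $\maclT _1^*$ is a
bijection on $\maclC _E\subseteq \maclB _E$.
\end{proof}

By (1) and Remark \ref{Rem:Topology}, the isomorphisms in (2) are topological.
So is the one in (3), if $\op (\maclC _E)$ is given the topology of $\maclC _E$.

\begin{rem}
The inclusion in \eqref{Eq:Main} is strict. The identity matrix belongs to
$\maclB _E$, but not to $\maclC _E$, since a majorant $x\otimes y$ has a summable
diagonal.

The ranges in \eqref{Eq:Spaces} cannot be enlarged. Define the spaces by the
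same formulae for real $s\ge \frac 12$ in the Roumieu case and $s>\frac 12$ in
the Beurling case. The diagonal entries of a matrix in $\maclB _E$ are then
$O(e^{\varepsilon |\alpha |})$ for every $\varepsilon >0$. The reflection
$F(z)\mapsto F(-z)$ is continuous on $E$, but its Wick symbol $e^{-2(z,w)}$ has
the diagonal entries $(-2)^{|\alpha |}$.
\end{rem}

\end{document}
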